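\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\Oe}{\Omega_\epsilon}
\newcommand{\Pb}{\mathcal P}

\title{\Large Sharp homogenization error and uniform bounds for drift-diffusion systems with multiple charged species in a porous medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a drift-diffusion system for arbitrarily many charged species in a periodically perforated domain in 2D and 3D. The diffusion law is $h(r)=r+\eta r^p$ with $p>1$ and $\eta\ge0$, so the classical Poisson--Nernst--Planck system is included. We prove that the microscopic concentrations are bounded uniformly in the scale parameter $\eps$ if and only if the homogenized problem has a bounded solution, and that the $L^2$-error is then of order $\eps$. This order is exact for every spatially nonconstant solution. Boundedness holds for all times in 2D, for weak coupling, and in 3D if $\eta>0$ and $p\ge6/5$, which is the energy-critical exponent. For the classical system in 3D, we obtain uniform bounds outside a set of times of dimension at most $1/2$. Whether this set is always empty remains open.
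\end{abstract}

\section{Introduction}

The goal of this paper is a quantitative homogenization theory for the following model. It describes the concentrations $c_{i,\eps}$, $1\le i\le P$, of charged species and the electric potential $\phi_\eps$ in the pore space $\Oe\subset\R^n$, $n=2,3$, of a periodic medium:
\begin{subequations}\label{model}
\begin{align}
\partial_tc_{i,\eps}+\nabla\cdot J_{i,\eps}&=0,& -\eps^\alpha\Delta\phi_\eps&=\textstyle\sum_i z_ic_{i,\eps}&&\text{in }(0,T)\times\Oe,\\
J_{i,\eps}\cdot\nu&=0,&\eps^\alpha\nabla\phi_\eps\cdot\nu&=\xi_\eps&&\text{on }(0,T)\times\partial\Oe,
\end{align}
\end{subequations}
with $c_{i,\eps}(0)=c_i^0$ and
\begin{equation}\label{flux}
J_{i,\eps}=-D_i\big(\nabla h(c_{i,\eps})+\eps^\beta z_ic_{i,\eps}\nabla\phi_\eps\big),\qquad h(r)=r+\eta r^p .
\end{equation}
Here $D_i$ are the diffusivities, $z_i$ the charge numbers, $\xi_\eps$ the surface charge, and $\alpha\le\beta$ are scaling exponents. The choice $\eta=0$ gives the Poisson--Nernst--Planck (PNP) system, the standard model of ion transport in electrolytes. The term $\eta r^p$ was used by Bothe, Fischer, Pierre and Rolland \cite{BFPR} to construct weak solutions of that system.

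Bhattacharya, Gahn and Neuss-Radu \cite{BGN} homogenized \eqref{model}--\eqref{flux} for fixed $\eta>0$ and $p\ge4$. They proved a uniform $L^\infty$-bound and deduced two-scale convergence along subsequences. They asked whether the limits $\eps\to0$ and $\eta\to0$ commute, and proposed uniform error estimates as a way to decide this. Bhattacharya \cite{B} later treated $\eta=0$, also with variable diffusivities. He obtained convergence along subsequences in $L^1_tL^r_x$ for some $r>2$, without a rate or an $L^\infty$-bound. For two species, homogenization was carried out in \cite{RMK}, and error estimates are given in \cite{Sch,KM}. With a Neumann condition for the potential, the rates in \cite{KM} are at best $\eps^{1/2}$ for the concentrations and $\eps^{1/4}$ for their corrected gradients.

On a fixed domain, global regularity for the PNP system is known in 2D, and in special cases in 3D; see \cite{GG,CIL} and the introduction of \cite{BFPR}. For nonlinear diffusion in 3D, the growth condition of \cite{GG,GS}, as stated in \cite{BFPR}, amounts to $p>5/4$ in \eqref{flux}.

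We improve these results in three ways.
\begin{itemize}
\item In 3D with $\eta>0$, the uniform $L^\infty$-bound holds for all $p\ge6/5$, the endpoint included. In 2D it holds for all $p>1$ and $\eta\ge0$ (Theorem~\ref{global}).
\item For all $p>1$ and $\eta\ge0$, a uniform bound on $[0,T]$ is equivalent to boundedness of the homogenized solution. In that case the whole family converges, with the optimal rate $\eps$ in $L^2$ and the rate $\eps^{1/2}$ for corrected gradients (Theorem~\ref{main}). The limits $\eps\to0$ and $\eta\to0$ then commute, with joint error $O(\eps+\eta)$ (Corollary~\ref{cor}).
\item For the PNP system in 3D, with no condition on the limit, the solutions considered in \cite{B} (with constant diffusivities) are uniformly bounded, along a subsequence, away from a set of times of finite $\frac12$-dimensional measure (Theorem~\ref{partial}).
\end{itemize}

The free energy and the use of concentrations as test functions in Poisson's equation come from \cite{BFPR,BGN}. Flux correctors and the duality argument that improves $\eps^{1/2}$ to $\eps$ are known from linear theory \cite{Sus,GeS,Shen,WXZ}. Theorem~\ref{partial} adapts Leray's argument for the Navier--Stokes equations \cite{Ler}. What we add is a weighted estimate for the charge density that reaches $p=6/5$, and an $H^{-1}$ comparison of the two nonlinear systems that uses no bound on the microscopic field beyond $L^2$.

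Section~\ref{s2} sets up the problem and proves local well-posedness. Section~\ref{s3} contains the uniform bounds and Section~\ref{s4} the error estimates. Section~\ref{s5} describes what remains open. The appendix collects the linear tools.

\section{The microscopic model}\label{s2}

Let $\Omega\subset\R^n$ be a bounded connected domain of class $C^3$ and let $Y=(0,1)^n$. The solid part $Y^s$ is open and nonempty, $\overline{Y^s}\subset Y$, and $\Gamma=\partial Y^s$ is of class $C^3$. The pore part $Y^f=Y\setminus\overline{Y^s}$ is connected, and $\theta=|Y^f|$. For $0<\eps\le1$, we obtain $\Oe$ from $\Omega$ by removing $\eps(k+\overline{Y^s})$ from every cell $\eps(k+Y)\subset\Omega$, $k\in\mathbb Z^n$. The union of the boundaries of the removed sets is $\Gamma_\eps$.

\subsection{Assumptions on the data}
\begin{itemize}
\item[(A1)] $D_i>0$ and $z_i\in\mathbb Z$ are constants, $p>1$, and $0\le\eta\le\bar\eta$ for some fixed $\bar\eta$.
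\item[(A2)] $\xi_\eps=\eps\xi_1(x,x/\eps)$ on $\Gamma_\eps$ and $\xi_\eps=\xi_2$ on $\partial\Omega$. Here $\xi_1\in C^2(\overline\Omega\times\Gamma)$ is extended periodically in $y$, and $\xi_2\in C^2(\partial\Omega)$.
\item[(A3)] $0\le c_i^0\in C^2(\overline\Omega)$.
\end{itemize}
In \cite{BGN} the total charge is also required to vanish for each $\eps$. We allow a constant neutralizing background $b_\eps$ instead, which is zero under that requirement.

\subsection{Variational formulation}
Let $w_k$ be the periodic solution, with mean zero, of the cell problem
\[
\Delta w_k=0\ \text{ in }Y^f,\qquad(\mathbf e_k+\nabla w_k)\cdot\nu=0\ \text{ on }\Gamma .
\]
Since $w_k\in C^1(\overline{Y^f})$, we can extend $w=(w_1,\dots,w_n)$ to a periodic Lipschitz map on $\R^n$. Let $M$ be the matrix with columns $\mathbf e_k+\nabla w_k$. The homogenized matrix $A_0=\theta^{-1}\int_{Y^f}M$ is symmetric and positive definite. We write $w^\eps=w(x/\eps)$ and $M^\eps=M(x/\eps)$.

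It is convenient to treat the homogenized problem as the case $\eps=0$. Set $\Omega_0=\Omega$, $A_\eps=I$ for $\eps>0$, $\bar\xi(x)=\int_\Gamma\xi_1(x,y)\,dS(y)$, and
\[
\ell_\eps(v)=\int_{\partial\Oe}\xi_\eps v-b_\eps\int_{\Oe}v\quad(\eps>0),\qquad
\ell_0(v)=\frac1\theta\Big(\int_\Omega\bar\xi v+\int_{\partial\Omega}\xi_2v\Big)-b_0\int_\Omega v .
\]
The constants $b_\eps$ are determined by $\ell_\eps(1)+\int_{\Oe}\sum_iz_ic_i^0=0$ and are uniformly bounded. By Lemma~\ref{ext},
\begin{equation}\label{ell}
|\ell_\eps(v)|\le C\|u\|_{W^{1,1}(\Oe)}\qquad\text{if }u,v\in W^{1,1}(\Oe)\text{ and }|v|\le u .
\end{equation}

Put $\psi=\eps^\alpha\phi_\eps$ and $\gamma=\eps^{\beta-\alpha}$. From now on $\gamma\in[0,1]$ is an independent parameter. A \emph{bounded solution} of problem $\Pb(\eps,\eta,\gamma)$ on $[0,T]$ consists of functions
\[
0\le c_i\in L^\infty((0,T)\times\Oe)\cap L^2(0,T;H^1(\Oe)),\qquad\partial_tc_i\in L^2(0,T;H^1(\Oe)'),
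\]
with $c_i(0)=c_i^0$, and $\psi\in L^\infty(0,T;H^1(\Oe))$ with spatial mean zero, such that
\begin{align}
\langle\partial_tc_i,v\rangle+D_i\int_{\Oe}A_\eps G_i\cdot\nabla v&=0,&G_i&=\nabla h(c_i)+\gamma z_ic_i\nabla\psi,\label{NP}\\
\int_{\Oe}A_\eps\nabla\psi\cdot\nabla v&=\int_{\Oe}\rho v+\ell_\eps(v),&\rho&=\textstyle\sum_iz_ic_i,\label{Poi}
\end{align}
for all $v\in H^1(\Oe)$ and almost all $t$. The problems $\Pb(0,\eta,1)$ and $\Pb(0,\eta,0)$ are the homogenized models found in \cite{BGN} for $\alpha=\beta$ and $\alpha<\beta$, respectively.

The masses $\int c_i$ are conserved. Elliptic regularity \cite[Chapter 2]{Gri} gives $\psi\in L^\infty(0,T;W^{2,q}(\Oe))$ for all $q<\infty$. So $\nabla\psi$ is bounded, with a bound that may depend on $\eps$.

Unless indicated otherwise, spatial integrals and norms are taken over $\Oe$. We write $\|\cdot\|_q$ for the $L^q$-norm, $\|\cdot\|=\|\cdot\|_2$, $A=A_\eps$ and $|a|_A^2=Aa\cdot a$. Symbols such as $L^2H^1$ denote spaces in time and space, in this order.

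\subsection{Existence for the microscopic model}
\begin{proposition}\label{exist}
For $\eps\in[0,1]$ there is $T^*=T^*(\eps,\eta,\gamma)\in(0,\infty]$ such that $\Pb(\eps,\eta,\gamma)$ has exactly one bounded solution on every $[0,T]$ with $T<T^*$. If $T^*<\infty$, the concentrations are unbounded on $(0,T^*)\times\Oe$.
\end{proposition}
\begin{proof}
Constants in this proof may depend on $\eps$. Let $K=1+\max_i\|c_i^0\|_\infty$. Given $\hat c\in L^2((0,\tau)\times\Oe)^P$, put $s_i=\min\{\hat c_i^+,K\}$. Solve \eqref{Poi} with $\rho=\sum z_is_i$ for test functions of mean zero, so that $|\nabla\psi|\le C$. Then solve the linear equation \eqref{NP} with $G_i$ replaced by $h'(s_i)\nabla c_i+\gamma z_is_i\nabla\psi$. By the energy estimate and the Aubin--Lions lemma, the map $\hat c\mapsto c$ has relatively compact range. It is continuous because the linear problem is uniquely solvable. Schauder's theorem provides a fixed point.

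Testing with $\min\{c_i,0\}$ gives $c_i\ge0$. Testing with $(c_i-k)^+$ and using the embedding $L^\infty L^2\cap L^2H^1\subset L^{2+4/n}$ gives
\[
(l-k)^2|\{c_i>l\}|^{n/(n+2)}\le C|\{c_i>k\}|\qquad(l>k\ge K-1).
\]
By Stampacchia's lemma, $c_i\le K-1+C\tau^{1/(n+2)}$. For small $\tau$ the truncation is therefore inactive, and mass conservation extends \eqref{Poi} to all test functions. The time $\tau$ depends on the initial values only through $K$, which proves the continuation criterion.

For uniqueness, let $e_i$ be the difference of two solutions, and solve $-\nabla\cdot A\nabla\zeta_i=e_i$ with zero Neumann data. The potentials differ by $\sum z_j\zeta_j$. Since $h'\ge1$, testing with $\zeta_i$ gives
\begin{equation}\label{uniq}
\frac12\frac d{dt}\int|\nabla\zeta_i|_A^2+D_i\|e_i\|^2\le C\Big(\|e_i\|+\sum_j\|\nabla\zeta_j\|\Big)\|\nabla\zeta_i\| .
\end{equation}
Young's and Gronwall's inequalities yield $e_i=0$.
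\end{proof}

\section{Uniform estimates for the microscopic solutions}\label{s3}

In this section $(c,\psi)$ is a bounded solution on $[0,T']$, where $T'\le T$. The constants $C,\mu>0$ may depend on $T$ and the data. Unless stated otherwise, they do not depend on $T'$, $\eps\in[0,1]$, $\eta$ or $\gamma$. Sobolev-type inequalities hold uniformly in $\eps$ by Lemma~\ref{ext}. We first reduce the $L^\infty$-bound to an $L^2$-bound.

\begin{lemma}\label{moser}
For $q\ge2$ and $u=c_i^{q/2}$ we have
\begin{align}
\frac d{dt}\|u\|^2+\mu\|u\|^2+\mu\int h'(c_i)|\nabla u|^2&\le-(q-1)\gamma D_iz_i\int\rho u^2+Cq^2\|u\|^2,\label{Lq1}\\
\frac d{dt}\|u\|^2+\frac\mu2\|u\|_{H^1}^2&\le Cq^4\big(1+(\gamma\|\rho\|)^{4/(4-n)}\big)\|u\|^2.\label{Lq2}
\end{align}
Suppose that $\sum_i\|c_i(t)\|\le\Lambda$ for $s\le t\le T'$. Then $c_i\le K(\Lambda,T,r)$ on $(s+r,T')\times\Oe$ for every $r>0$. If $s=0$, then $c_i\le K(\Lambda,T)$ on $(0,T')\times\Oe$.
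\end{lemma}
\begin{proof}
Test \eqref{NP} with $qc_i^{q-1}$ and \eqref{Poi} with $u^2$. This gives
\[
\frac d{dt}\|u\|^2+\frac{4(q-1)}qD_i\int h'(c_i)|\nabla u|_A^2=-(q-1)\gamma D_iz_i\Big(\int\rho u^2+\ell_\eps(u^2)\Big).
\]
By \eqref{ell}, $|\ell_\eps(u^2)|\le C\|u\|\|u\|_{H^1}$, and \eqref{Lq1} follows. Inequality \eqref{Lq2} then follows from
\[
\int|\rho|u^2\le\|\rho\|\|u\|_4^2\le C\|\rho\|\|u\|^{2-n/2}\|u\|_{H^1}^{n/2}.
\]

For the last assertions we use Moser's iteration with $q_j=2(1+2/n)^j$. If $s=0$, let $m_j$ be the maximum of $\|c_i^0\|_\infty$ and the $L^{q_j}((0,T')\times\Oe)$-norm of $c_i$. Integrating \eqref{Lq2} and using the parabolic embedding gives $m_{j+1}\le(C_\Lambda q_j^4)^{1/q_j}m_j$. The product of these factors converges. In the general case, first multiply \eqref{Lq2} by a cut-off that increases from $0$ to $1$ between the times $s+r(1-2^{-j})$ and $s+r(1-2^{-j-1})$. This removes the initial value and replaces $q_j^4$ by $q_j^4+2^j/r$. The product still converges.
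\end{proof}

The next two estimates are versions of those in \cite{BFPR,BGN}. Quotients with denominator $c_i$ are set to zero where $c_i=0$. Let $\mathcal D=\sum_i|G_i|_A^2/c_i$.

\begin{lemma}\label{entropy}
We have
\begin{align}
\sum_i\int_0^{T'}\!\!\int\frac{h'(c_i)|\nabla c_i|^2}{c_i}+\gamma\int_0^{T'}\|\rho\|^2&\le C,\label{E1}\\
\eta\sup_t\sum_i\int c_i^p+\int_0^{T'}\!\!\int\mathcal D&\le C.\label{E2}
\end{align}
\end{lemma}
\begin{proof}
For $0<\tau\le1$, test \eqref{NP} with $D_i^{-1}\log(c_i+\tau)$ and sum over $i$. Put $g_\tau(r)=r-\tau\log(1+r/\tau)\in[0,r]$. By \eqref{Poi}, the drift terms add up to
\[
\gamma\int\rho\sum_iz_ig_\tau(c_i)+\gamma\sum_iz_i\ell_\eps(g_\tau(c_i)).
\]
By \eqref{ell} and mass conservation, $|\ell_\eps(g_\tau(c_i))|\le C+C(\int|\nabla c_i|^2/(c_i+\tau))^{1/2}$, which is absorbed by the diffusion term. Integrating in time and letting $\tau\to0$ gives \eqref{E1}.

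Next test \eqref{NP} with $\log(c_i+\tau)+\frac{\eta p}{p-1}(c_i+\tau)^{p-1}+\gamma z_i\psi$. By \eqref{Poi}, $\langle\partial_t\rho,\psi\rangle=\frac12\frac d{dt}\int|\nabla\psi|_A^2$. For the given bounded solution, the flux integrand is dominated by a multiple of $|\nabla c_i|^2/c_i+c_i$, which is integrable by \eqref{E1}. Letting $\tau\to0$ we obtain
\[
\mathcal V(t)+\sum_iD_i\int_0^t\!\!\int\frac{|G_i|_A^2}{c_i}=\mathcal V(0),
\]
where
\[
\mathcal V=\frac\gamma2\int|\nabla\psi|_A^2+\sum_i\int\Big(c_i\log c_i-c_i+1+\frac{\eta c_i^p}{p-1}\Big).
\]
Finally $\mathcal V(0)\le C$, by \eqref{Poi}, \eqref{ell} and Poincar\'e's inequality.
\end{proof}

\begin{theorem}\label{global}
Let $T>0$ and assume one of the following:
\begin{itemize}
\item[(i)] $n=2$;
\item[(ii)] $n=3$, $p\ge6/5$ and $\eta\ge\eta_*>0$;
\item[(iii)] all nonzero $z_i$ have the same sign, or at most one $z_i$ is positive and at most one is negative;
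\item[(iv)] $\gamma\le\gamma_*$, for a suitable $\gamma_*>0$ depending on $T$ and the data.
\end{itemize}
Then $T^*(\eps,\eta,\gamma)>T$ and $c_i\le K$ on $(0,T)\times\Oe$, for all $\eps\in[0,1]$. The constant $K$ is independent of $\eps,\eta,\gamma$. In case (ii) it may depend on $\eta_*$.
\end{theorem}
\begin{proof}
By Lemma~\ref{moser} and Proposition~\ref{exist}, it suffices to bound $y=\sum_i\|c_i\|^2$. In case (i), use \eqref{Lq2} with $q=2$, \eqref{E1} and Gronwall's inequality. In case (iii), multiply \eqref{Lq1} with $q=2$ by $|z_i|/D_i$ and sum. Since $\rho\sum z_i|z_i|c_i^2\ge0$, this bounds $\|\rho\|$, and \eqref{Lq2} bounds $y$. In case (iv) with $n=3$, \eqref{Lq2} gives $y'\le C(1+\gamma^4y^2)y$, which suffices for small $\gamma$.

We turn to (ii), with constants depending on $\eta_*$. By Lemma~\ref{entropy}, $c_i^{p/2}$ is bounded in $L^\infty L^2\cap L^2H^1$, and $c_i$ and $c_i^p$ are bounded in $L^1W^{1,1}$. We claim that
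\begin{equation}\label{crit}
\int_0^{T'}\!\!\int c_i^{11/5}\le C .
\end{equation}
For $p\ge3/2$ this follows from the parabolic embedding, which bounds $c_i$ in $L^{5p/3}$. In Steps 1 and 2 we therefore assume $6/5\le p<3/2$.

\emph{Step 1: the charge density.} Divide $G_i$ by $h'(c_i)$, multiply by $z_i$ and sum:
\begin{equation}\label{rhoid}
\nabla\rho+\gamma\kappa_1\nabla\psi=\sum_i\frac{z_iG_i}{h'(c_i)},\qquad\text{where }\kappa_m=\sum_i\frac{z_i^2c_i}{h'(c_i)^m}.
\end{equation}
The right-hand side has $A$-norm at most $(\kappa_2\mathcal D)^{1/2}$. Moreover,
\begin{equation}\label{weight}
|\rho|^{p-1}\kappa_2\le C\kappa_1 .
\end{equation}
To see this, let $s=\max\{c_i:z_i\ne0\}$, so that $|\rho|\le Cs$. If $s\le1$, use $\kappa_2\le\kappa_1$. If $s>1$, then $\kappa_2\le Cs^{3-2p}$ because $p<3/2$, while $\kappa_1\ge\mu s^{2-p}$.

Multiply \eqref{rhoid} by $\gamma|\rho|^{p-1}A\nabla\psi$. By \eqref{weight}, the resulting right-hand side is at most $\gamma^2|\rho|^{p-1}\kappa_1|\nabla\psi|_A^2+C\mathcal D$. Hence, pointwise,
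\[
\gamma A\nabla\psi\cdot\nabla(|\rho|^{p-1}\rho)\le C\mathcal D .
\]
Now use \eqref{Poi} with $v=|\rho|^{p-1}\rho$, and \eqref{ell} with $u=C\sum c_i^p$. We obtain
\begin{equation}\label{rhop}
\gamma\int_0^{T'}\!\!\int|\rho|^{p+1}\le C\int_0^{T'}\Big(\int\mathcal D+\sum_i\|c_i^p\|_{W^{1,1}}\Big)\le C .
\end{equation}

\emph{Step 2: the concentrations.} Expanding the square gives
\[
\mathcal D\ge|\nabla h(c_i)|_A^2/c_i+2\gamma z_iA\nabla\psi\cdot\nabla h(c_i).
\]
Using \eqref{Poi} with $v=h(c_i)$, we deduce
\[
\|\nabla c_i^{p-1/2}\|^2\le C\int\mathcal D+C\gamma\int|\rho|h(c_i)+C\|h(c_i)\|_{W^{1,1}} .
\]
The assumption $p\ge6/5$ means exactly that $3(2-p)/2\le p$. Therefore, by \eqref{E2},
\[
\int c_i^{p+1}\le\Big(\int c_i^{3(2-p)/2}\Big)^{2/3}\|c_i^{p-1/2}\|_6^2\le C\big(1+\|\nabla c_i^{p-1/2}\|^2\big).
\]
For every $\lambda>0$ we have $\gamma|\rho|h(c_i)\le\lambda(1+c_i^{p+1})+C_\lambda\gamma|\rho|^{p+1}$. Choosing $\lambda$ small and using \eqref{rhop} bounds $\iint c_i^{p+1}$. This proves \eqref{crit}.

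\emph{Step 3: the $L^2$-norm.} Let $p\ge6/5$ be arbitrary. Since $h'(r)\ge\mu r^{1/5}$, \eqref{Lq1} gives
\[
y'+\mu\sum_i\|\nabla c_i^{11/10}\|^2\le C\sum_i\int c_i^3+Cy .
\]
By the inequalities of H\"older and Young,
\[
\int c_i^3\le\Big(\int c_i^{11/5}\Big)^{2/5}\Big(\int c_i^2\Big)^{2/5}\|c_i^{11/10}\|_6^{6/5}
\le\lambda\|c_i^{11/10}\|_{H^1}^2+C_\lambda y\int c_i^{11/5}.
\]
For small $\lambda$ it follows that $y'\le C(1+\sum_i\int c_i^{11/5})(1+y)$. Gronwall's inequality and \eqref{crit} complete the proof.
\end{proof}

For $\eta=0$, the weak solutions in \cite{B} are $L^1$-limits of solutions with $\eta\to0$. The following result applies to them for arbitrary charge numbers.

\begin{theorem}\label{partial}
Let $n=3$, $p\ge6/5$, $T>0$ and $\eps_j\to0$. For each $j$, let $c^j$ be a limit in $L^1((0,T)\times\Omega_{\eps_j})^P$ of the solutions of $\Pb(\eps_j,\eta,1)$, along some sequence $\eta\downarrow0$. Then there are a subsequence and a compact set $\mathcal S\subset(0,T]$ with Hausdorff measure $\mathcal H^{1/2}(\mathcal S)<\infty$ such that
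\[
\limsup_{j\to\infty}\|c^j\|_{L^\infty(I\times\Omega_{\eps_j})}<\infty\qquad\text{for every compact }I\subset[0,T]\setminus\mathcal S .
\]
\end{theorem}
\begin{proof}
The solutions with $\eta>0$ are global by Theorem~\ref{global}. For each of them put $X=(1+\sum_i\int c_i^3)^{1/3}$. By \eqref{E1} and Sobolev's inequality for $\sqrt{c_i}$, we have $\int_0^{2T}X\le C$. Next use \eqref{Lq1} with $q=3$, together with $\int|\rho|u^2\le C\|\rho\|_3\|u\|\|u\|_{H^1}$. This gives $X'\le C_1X^3$. Both constants are independent of $\eps$ and $\eta$.

Let $\lambda=(1+6C_1)^{-1/2}$, $t\in(0,T]$ and $0<r<t/2$. Suppose that $\int_{t-2r}^{t-r}X\le\lambda\sqrt r$. Then $X^{-2}\ge r/\lambda^2$ at some point of $[t-2r,t-r]$. Since $(X^{-2})'\ge-2C_1$, we get $X^{-2}\ge r$ on $[t-r,t+r]$. Lemma~\ref{moser} then bounds $c$ on $[t-r/2,t+r]$ by a constant depending only on $r$, $T$ and the data.

Pass to subsequences so that the measures $X\,dt$ on $[0,2T]$ converge weakly to $\mathfrak m_j$ as $\eta\to0$, and $\mathfrak m_j$ converges weakly to $\mathfrak m$. Let $\mathcal S$ be the set of times in $[0,T]$ that have no neighborhood on which the asserted bound holds. It is closed, and $0\notin\mathcal S$ by the differential inequality and Lemma~\ref{moser}. By the previous paragraph and upper semicontinuity on closed sets,
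\[
\mathfrak m([t-2r,t+2r])\ge\lambda\sqrt r\qquad(t\in\mathcal S,\ r<t/2).
\]
For small $r$, a maximal disjoint family of these intervals thus has at most $Cr^{-1/2}$ members. Consequently $\mathcal S$ is covered by $Cr^{-1/2}$ intervals of length $8r$.
\end{proof}

\section{Derivation of the macroscopic model with error estimates}\label{s4}

We compare $\Pb(\eps,\eta,\gamma)$, $\eps>0$, with $\Pb(0,\eta_0,\gamma_0)$. We write $h_0(r)=r+\eta_0r^p$ and
\[
\delta=\eps+|\eta-\eta_0|+|\gamma-\gamma_0| .
\]

\begin{proposition}\label{stab}
Let $(c_0,\psi_0)$ be a bounded solution of $\Pb(0,\eta_0,\gamma_0)$ on $[0,T]$. Let $(c_\eps,\psi_\eps)$ be a bounded solution of $\Pb(\eps,\eta,\gamma)$ on $[0,T']$, $T'\le T$. If all concentrations are at most $K$, then, with norms over $(0,T')\times\Oe$,
\begin{align}
\|c_{i,\eps}-c_{i,0}\|_{L^2L^2}+\|\psi_\eps-\psi_0\|_{L^\infty L^2}&\le C\delta,\label{R1}\\
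\|c_{i,\eps}-c_{i,0}\|_{L^\infty L^2}+\|\nabla h(c_{i,\eps})-M^\eps\nabla h_0(c_{i,0})\|_{L^2L^2}\quad&\notag\\
+\|\nabla\psi_\eps-M^\eps\nabla\psi_0\|_{L^\infty L^2}&\le C\sqrt\delta.\label{R2}
\end{align}
The constant $C$ depends only on $K$, $T$ and the data.
\end{proposition}
\begin{proof}
We use the notation $\tilde v$, $R$, $[v]$, $u^\eps$, $V$ and $N$ of the appendix. Put $e_i=c_{i,\eps}-c_{i,0}$ and $u_i=h_0(c_{i,0})$. By Lemma~\ref{reg}, the function
\[
m(t)=1+\sum_i\big(\|u_i\|_{H^2(\Omega)}+\|c_{i,0}\|_{H^2(\Omega)}\big)
\]
is bounded in $L^2(0,T)$. Mass conservation gives $\int e_i=R(c_i^0-c_{i,0},1)$. By \eqref{Ra}, the mean $\bar e_i$ therefore satisfies $|\bar e_i|\le C\eps$.

\emph{Step 1: the error equations.} Define $\chi(t)\in V$ by
\begin{equation}\label{chidef}
\psi_\eps=\psi_0^\eps+\sum_jz_jNe_j+\chi+\text{const}(t).
\end{equation}
For $v\in V$, use \eqref{Poi} for both problems, with $\tilde v$ as the macroscopic test function. By \eqref{Rd},
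\[
\int\nabla\chi\cdot\nabla v=R\Big(\sum_jz_jc_{j,0},v\Big)+\ell_\eps(v)-\theta\ell_0(\tilde v)+O(\eps[v]).
\]
This is $O(\eps[v])$ by \eqref{Ra} and \eqref{Rb}, uniformly in time. Lemma~\ref{neu}(b) yields
\begin{equation}\label{chi}
\|\chi\|\le C\eps,\qquad\|\nabla\chi\|\le C\sqrt\eps,\qquad[\chi]\le C .
\end{equation}
Similarly, subtract the two versions of \eqref{NP}. Apply \eqref{Rd} to $u_i$ and \eqref{Rc} to $c_{i,0}\nabla\psi_0$. For all $v\in H^1(\Oe)$ we obtain
\begin{equation}\label{err}
\langle\partial_te_i,v\rangle+R(\partial_tc_{i,0},v)+D_i\int(\nabla U_i+z_id_i)\cdot\nabla v=S_i(v),\qquad|S_i(v)|\le C\eps m[v],
\end{equation}
where $U_i=h(c_{i,\eps})-u_i^\eps$ and
\begin{align}
d_i&=\gamma c_{i,\eps}\nabla\psi_\eps-\gamma_0c_{i,0}M^\eps\nabla\psi_0=d_i'+\gamma c_{i,\eps}\nabla\chi,\notag\\
\|d_i'\|&\le C\Big(\|e_i\|+\delta+\sum_j\|\nabla Ne_j\|\Big).\label{dprime}
\end{align}
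The last bound follows from \eqref{chidef} and the boundedness of $M^\eps\nabla\psi_0$.

\emph{Step 2: a corrector for the time derivative.} We cannot apply \eqref{Ra} to $\partial_tc_{i,0}$, which is only known to lie in $L^2L^2$. Instead, let $g=c_{i,0}-c_i^0$, reflected evenly about $t=T$ and extended by zero outside $[0,2T]$. Then $g$ is bounded in $H^1(\R;L^2(\Omega))\cap L^2(\R;H^2(\Omega))$. Let $a_i\in L^2(\R;V)$ vanish for $t\le0$ and solve
\begin{equation}\label{aeq}
\langle\partial_ta_i,v\rangle+\int\nabla a_i\cdot\nabla v=R(\partial_tg,v)\qquad(v\in V).
\end{equation}
Let $\varphi_k\in V$ be the $L^2$-orthonormal Neumann eigenfunctions, with eigenvalues $\lambda_k>0$. After Fourier transformation in time, the $k$-th coefficient of $\hat a_i(\tau)$ is
\[
\frac{\mathrm i\tau}{\mathrm i\tau+\lambda_k}R(\hat g(\tau),\varphi_k).
\]
We have $\tau^2/(\tau^2+\lambda_k^2)\le|\tau|/\lambda_k$. Also, \eqref{Ra} gives $\sum_k|R(\hat g,\varphi_k)|^2/\lambda_k\le C\eps^2\|\hat g\|_{H^1(\Omega)}^2$. Hence
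\[
\|a_i\|_{L^2L^2}^2\le C\eps^2\int_\R|\tau|\,\|\hat g\|_{L^2(\Omega)}\|\hat g\|_{H^2(\Omega)}\,d\tau\le C\eps^2 .
\]
Integrating \eqref{aeq} in time shows that $Na_i(t)=N(R(g(t),\cdot))-\int_0^ta_i$. Therefore $\|Na_i\|_{L^\infty L^2}\le C\eps$ on $[0,T]$.

\emph{Step 3: the $H^{-1}$-estimate.} Set
\[
f_i=e_i+a_i-\bar e_i,\qquad\zeta_i=Nf_i,\qquad Z^2=\sum_i\|\nabla\zeta_i\|^2,\qquad\omega=\delta m+\sum_i\|a_i\| .
\]
Then $Z(0)=0$, $\|\omega\|_{L^2(0,T)}\le C\delta$, $\|f_i-e_i\|\le C\omega$ and $\|\nabla Ne_i\|\le Z+C\omega$. Insert \eqref{aeq} into \eqref{err} and take $v=\zeta_i$:
\begin{equation}\label{Hm1}
\frac12\frac d{dt}\|\nabla\zeta_i\|^2+\int a_if_i+D_i\int U_if_i+D_iz_i\int d_i\cdot\nabla\zeta_i=S_i(\zeta_i).
\end{equation}
By Lemma~\ref{neu}(a), $|S_i(\zeta_i)|+|\int a_if_i|\le C\omega\|f_i\|$. Further,
\[
U_i=h(c_{i,\eps})-h(c_{i,0})+(\eta-\eta_0)c_{i,0}^p-\eps w^\eps\cdot\nabla u_i .
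\]
Since $1\le h'\le C$ on $[0,K]$, it follows that
\[
\int U_if_i\ge\|e_i\|^2-C\omega(\|e_i\|+\omega).
\]
By \eqref{dprime}, the contribution of $d_i'$ to \eqref{Hm1} is at most $C(\|e_i\|+Z+\omega)Z$.

It remains to estimate the term containing $\nabla\chi$. A direct use of \eqref{chi} would only give the order $\sqrt\eps$. Instead write $\nabla\zeta_i=M^\eps\nabla\zeta_{i,0}+\mathbf r_i$ as in Lemma~\ref{neu}(a), and put $F_i=c_{i,0}\nabla\zeta_{i,0}$. Then
\[
\int c_{i,\eps}\nabla\chi\cdot\nabla\zeta_i=\int c_{i,\eps}\nabla\chi\cdot\mathbf r_i+\int e_i\nabla\chi\cdot M^\eps\nabla\zeta_{i,0}+\int M^\eps F_i\cdot\nabla\chi=:I_1+I_2+I_3 .
\]
First, $|I_1|\le C\eps\|f_i\|$. Second, since $e_i$ is bounded, for every $\lambda>0$,
\[
|I_2|\le C\|e_i\|_3\|\nabla\chi\|\|\nabla\zeta_{i,0}\|_6\le C\sqrt\eps\,\|e_i\|^{2/3}\|f_i\|\le\big(\lambda\|e_i\|+C_\lambda\eps^{3/2}\big)\|f_i\| .
\]
Third, $A_0F_i\cdot\nu=0$ on $\partial\Omega$, and
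\[
\|F_i\|_{H^1(\Omega)}\le C\big(1+\|\nabla c_{i,0}\|_{L^3(\Omega)}\big)\|\zeta_{i,0}\|_{H^2(\Omega)}\le Cm\|f_i\| .
\]
So \eqref{Rc}, an integration by parts and \eqref{chi} give
\[
|I_3|\le\theta\Big|\int_\Omega\tilde\chi\,\nabla\cdot(A_0F_i)\Big|+C\eps\|F_i\|_{H^1(\Omega)}[\chi]\le C\eps m\|f_i\| .
\]
Choose $\lambda$ small and sum \eqref{Hm1} over $i$. We arrive at
\[
\frac d{dt}Z^2+\mu\sum_i\|e_i\|^2\le C(Z^2+\omega^2).
\]
Gronwall's inequality yields $\sup Z+\|e_i\|_{L^2L^2}\le C\delta$.

Since $Ne_i=\zeta_i-Na_i$, we get $\|Ne_i\|_{L^\infty L^2}\le C\delta$, and then $\|\nabla Ne_i\|^2=\int e_iNe_i\le C\delta$. The constant in \eqref{chidef} is $O(\eps)$, because $\int_{\Oe}\psi_0=R(\psi_0,1)$. This proves \eqref{R1} and the bound for the field in \eqref{R2}. It also gives $\|d_i\|_{L^2L^2}\le C\sqrt\delta$.

\emph{Step 4: the concentration gradients.} We drop the index $i$. Extend $u$ evenly and $2T$-periodically in time, and put $\bar u(t)=\eps^{-1}\int_{t-\eps}^tu$. By Lemma~\ref{reg}, $\|u-\bar u\|_{L^2L^2}\le C\eps$ and $\|\bar u\|_{L^2H^2}\le C$ over $\Omega$. Interpolation and the bound on $u$ in $L^\infty H^1$ give
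\[
\|\nabla(u-\bar u)\|_{L^2L^2}\le C\sqrt\eps,\qquad\|\nabla\bar u\|_{L^\infty L^2}+\eps\|\partial_t\nabla\bar u\|_{L^\infty L^2}\le C .
\]
We test \eqref{err} with $v=h(c_\eps)-h(c_0)-\eps w^\eps\cdot\nabla\bar u$. This function satisfies
\[
\|v\|_{L^2L^2}\le C\delta,\qquad\|\nabla(v-U)\|_{L^2L^2}\le C\sqrt\delta .
\]
Let $H'=h$. By the chain rule,
\begin{align*}
\int_0^t\langle\partial_te,h(c_\eps)-h(c_0)\rangle={}&\int\big(H(c_\eps)-H(c_0)-h(c_0)e\big)(t)\\
&-\int_0^t\!\!\int\partial_tc_0\,\big(h(c_\eps)-h(c_0)-h'(c_0)e\big).
\end{align*}
By \eqref{R1}, this is at least $\frac12\|e(t)\|^2-C\delta$. Integration by parts in time gives $|\int_0^t\langle\partial_te,\eps w^\eps\cdot\nabla\bar u\rangle|\le C\delta$. Moreover, $|R(\partial_tc_0,v)|\le C\|\partial_tc_0\|_{L^2(\Omega)}\|v\|$ and $|S(v)|\le C\sqrt\eps\,m\|\nabla v\|$. Altogether,
\[
\frac12\|e(t)\|^2+D\int_0^t\|\nabla U\|^2\le C\delta+C\sqrt\delta\Big(\int_0^t\|\nabla U\|^2\Big)^{1/2}.
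\]
As $|\nabla u^\eps-M^\eps\nabla u|\le C\eps|\nabla^2u|$, this proves \eqref{R2}.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Assume (A1)--(A3), and let $\eta_0\in[0,\bar\eta]$, $\gamma_0\in[0,1]$ and $T>0$. The following are equivalent.
\begin{itemize}
\item[(a)] $\Pb(0,\eta_0,\gamma_0)$ has a bounded solution on $[0,T]$.
\item[(b)] There are $\delta_0,K>0$ such that, whenever $\eps>0$ and $\delta\le\delta_0$, problem $\Pb(\eps,\eta,\gamma)$ has a bounded solution on $[0,T]$ with $c_{i,\eps}\le K$.
\item[(c)] Along some sequence of parameters with $\eps>0$ and $\delta\to0$, the microscopic solutions exist on $[0,T]$ and the concentrations are uniformly bounded.
\end{itemize}
In this case, \eqref{R1} and \eqref{R2} hold on $[0,T]$ for all $\delta\le\delta_0$. The order $\eps$ is exact: if $(\eta,\gamma)=(\eta_0,\gamma_0)$ and $\nabla c_{i,0}\not\equiv0$, then
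\begin{equation}\label{lower}
\liminf_{\eps\to0}\eps^{-1}\|c_{i,\eps}-c_{i,0}\|_{L^2((0,T)\times\Oe)}>0 .
\end{equation}
\end{theorem}
\begin{proof}
Assume (a), and put $\Lambda=1+\sup_t\sum_i\|c_{i,0}(t)\|_{L^2(\Omega)}$. Let $T'$ be the supremum of the times $t<\min\{T,T^*(\eps,\eta,\gamma)\}$ such that $\sum_i\|c_{i,\eps}\|\le\Lambda$ on $[0,t]$. Lemma~\ref{moser} gives $c_{i,\eps}\le K(\Lambda,T)$ up to time $T'$. Hence $T^*(\eps,\eta,\gamma)>T'$. By \eqref{R2},
\[
\sum_i\|c_{i,\eps}(T')\|\le\Lambda-1+C\sqrt\delta<\Lambda
\]
for $\delta\le\delta_0$, where $\delta_0$ does not depend on $T'$. Continuity of $c_{i,\eps}$ in $L^2$ forces $T'=T$. This proves (b) and the error estimates. Clearly (b) implies (c).

Assume (c), with bound $K$, and let $T'<\min\{T,T^*(0,\eta_0,\gamma_0)\}$. Proposition~\ref{stab} on $[0,T']$ shows that
\[
\theta\int_0^{T'}\!\!\int_\Omega\big((c_{i,0}-K)^+\big)^2=\lim\int_0^{T'}\!\!\int_{\Oe}\big((c_{i,0}-K)^+\big)^2=0 .
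\]
Thus $c_{i,0}\le K$, and the continuation criterion gives (a).

To prove \eqref{lower}, take $\varphi\in C_c^\infty((0,T)\times\Omega)$ and $\Theta\in C_c^\infty(Y^f)^n$, extended periodically. For small $\eps$, integration by parts gives
\[
\Big|\int_0^T\!\!\int\nabla\big(h(c_{i,\eps})-u_i\big)\cdot\Theta(x/\eps)\,\varphi\Big|\le\frac C\eps\|c_{i,\eps}-c_{i,0}\|_{L^2L^2}.
\]
By \eqref{R2}, the integral on the left tends to $\int_0^T\!\int_\Omega\varphi\,\mathbf v\cdot\nabla u_i$, where $\mathbf v_k=\int_{Y^f}\nabla w_k\cdot\Theta$. The vectors $\mathbf v$ obtained in this way span $\R^n$. Indeed, if $b$ is orthogonal to all of them, then $b\cdot w$ is constant on $Y^f$. The cell problem then gives $b\cdot\nu=0$ on $\Gamma$, so $b=0$. Since $\nabla u_i\not\equiv0$, we can choose $\Theta$ and $\varphi$ so that the limit is nonzero.
\end{proof}

We return to the scaling in \eqref{model}. Let $c^{\eps,\eta}$ denote the vector of concentrations. The norms below are those of $L^2((0,T)\times\Oe)$, or of $L^2((0,T)\times\Omega)$ if both functions are macroscopic.

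\begin{corollary}\label{cor}
\begin{itemize}
\item[(a)] Let $\alpha<\beta$. For all $p>1$, $\eta\ge0$ and $T>0$, we have $\|c^{\eps,\eta}-c^{0,\eta}\|\le C(\eps+\eps^{\beta-\alpha})$ for small $\eps$.
\item[(b)] Let $\alpha=\beta$ and $T<T^*(0,\eta,1)$. Then $\|c^{\eps,\eta}-c^{0,\eta}\|\le C\eps$ for small $\eps$. In cases (i)--(iii) of Theorem~\ref{global}, every $T>0$ is admissible.
\item[(c)] Let $\alpha=\beta$ and $T<T^*(0,0,1)$. For all small $\eps>0$ and $\eta\ge0$, with $C$ independent of both,
\[
\|c^{\eps,\eta}-c^{0,\eta}\|\le C\eps,\qquad\|c^{0,\eta}-c^{0,0}\|\le C\eta,\qquad\|c^{\eps,\eta}-c^{0,0}\|\le C(\eps+\eta).
\]
\end{itemize}
\end{corollary}
\begin{proof}
For (a), take $\gamma=\eps^{\beta-\alpha}$ and $\gamma_0=0$ in Theorem~\ref{main}, and use Theorem~\ref{global}(iv). For (b), take $\gamma=\gamma_0=1$. In (c), Theorem~\ref{main} with $\eta_0=0$ gives the third estimate, and a bound $K$ independent of small $\eps$ and $\eta$. The proof of the implication from (c) to (a) in that theorem shows that $c^{0,\eta}$ obeys the same bound. Proposition~\ref{stab} now gives the first estimate. The second follows by letting $\eps\to0$.
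\end{proof}

\section{Discussion and outlook}\label{s5}

Corollary~\ref{cor}(c) answers the question of \cite{BGN} for all times in 2D, and up to the first blow-up time of the homogenized PNP system in 3D. On these intervals and for small $\eps$, the weak solutions of \cite{B} with constant diffusivities coincide with the bounded solution. Indeed, their approximations are bounded uniformly in $\eta$, and \eqref{uniq}, with an additional source of order $\eta$, identifies the limit.

One case is not settled here: $n=3$, $\alpha=\beta$, general charge numbers, and either $\eta=0$ or $p<6/5$. We neither prove nor disprove that $T^*=\infty$ in this case. By Theorem~\ref{main}, this question no longer involves the microstructure. It is equivalent to global boundedness for the homogenized system, which has constant coefficients. For $\eta=0$ this is, to our knowledge, an open problem.

The threshold $6/5$ reflects scaling. With the pure power law, the equations are invariant under $c\mapsto\lambda c(\lambda t,\lambda^{(2-p)/2}x)$. The energy $\int c^p$ is invariant exactly when $p=2n/(n+2)$, and it is supercritical for smaller $p$. This explains where our argument stops, but does not show that singularities occur.

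\appendix
\section{Auxiliary results}

Here $0<\eps\le1$, and all constants are independent of $\eps$. The first lemma is known; see \cite{CSJP} and the appendix of \cite{BGN}.

\begin{lemma}\label{ext}
There is a linear extension operator $v\mapsto\tilde v$ from $\Oe$ to $\Omega$ that preserves constants and has the following property. For $1\le q<\infty$ and every cell $Q=\eps(k+Y)\subset\Omega$,
\[
\|\tilde v\|_{L^q(Q)}\le C\|v\|_{L^q(Q\cap\Oe)},\qquad\|\nabla\tilde v\|_{L^q(Q)}\le C\|\nabla v\|_{L^q(Q\cap\Oe)}.
\]
The Poincar\'e, Sobolev and Gagliardo--Nirenberg inequalities hold on $\Oe$ with uniform constants, and $\eps\|v\|_{L^1(\Gamma_\eps)}+\|v\|_{L^1(\partial\Omega)}\le C\|v\|_{W^{1,1}(\Oe)}$.
\end{lemma}

Let $V$ be the space of functions in $H^1(\Oe)$ with mean zero. For $f\in V'$, define $Nf\in V$ by $\int\nabla Nf\cdot\nabla v=\langle f,v\rangle$ for all $v\in V$. Let $\Sigma_\eps$ be the set of points of $\Omega$ within distance $3\sqrt n\,\eps$ of $\partial\Omega$. We set
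\begin{gather*}
[v]=\|\nabla v\|+\eps^{-1/2}\|\nabla v\|_{L^2(\Sigma_\eps\cap\Oe)}\le2\eps^{-1/2}\|\nabla v\|,\\
R(f,v)=\int_{\Oe}fv-\theta\int_\Omega f\tilde v,\qquad u^\eps=u+\eps w^\eps\cdot\nabla u\quad(u\in H^2(\Omega)).
\end{gather*}

\begin{lemma}
For $f\in H^1(\Omega)$, $F\in H^1(\Omega)^n$, $u\in H^2(\Omega)$ and $v\in H^1(\Oe)$,
\begin{align}
|R(f,v)|&\le C\eps\|f\|_{H^1(\Omega)}\|v\|_{H^1(\Oe)},\label{Ra}\\
|\ell_\eps(v)-\theta\ell_0(\tilde v)|&\le C\eps\|\nabla v\|\qquad\text{if }v\in V,\label{Rb}\\
\Big|\int_{\Oe}M^\eps F\cdot\nabla v-\theta\int_\Omega A_0F\cdot\nabla\tilde v\Big|&\le C\eps\|F\|_{H^1(\Omega)}[v],\label{Rc}\\
\Big|\int_{\Oe}\nabla u^\eps\cdot\nabla v-\theta\int_\Omega A_0\nabla u\cdot\nabla\tilde v\Big|&\le C\eps\|u\|_{H^2(\Omega)}[v].\label{Rd}
\end{align}
\end{lemma}
\begin{proof}
Integration along normals gives $\|g\|_{L^1(\Sigma_\eps)}\le C\eps\|g\|_{W^{1,1}(\Omega)}$. In particular, $\|F\|_{L^2(\Sigma_\eps)}\le C\sqrt\eps\|F\|_{H^1(\Omega)}$.

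We have $R(f,v)=\int_\Omega(\mathbf 1_{\Oe}-\theta)g$ with $g=f\tilde v$. On each complete cell the first factor has mean zero, so Poincar\'e's inequality applies. The rest of $\Omega$ lies in $\Sigma_\eps$. This proves \eqref{Ra}. For $v\in V$,
\[
\ell_\eps(v)-\theta\ell_0(\tilde v)=\eps\int_{\Gamma_\eps}\xi_1(x,x/\eps)v-\int_\Omega\bar\xi\tilde v-b_0R(1,v).
\]
On each complete cell $Q$, freeze the first argument of $\xi_1$ and replace $\tilde v$ by its mean. The first two terms then cancel, and the error made is at most $C\eps\|\tilde v\|_{W^{1,1}(Q)}$. Together with the estimate on $\Sigma_\eps$ and \eqref{Ra}, this proves \eqref{Rb}.

The periodic matrix $\mathcal B=\mathbf 1_{Y^f}M-\theta A_0$ is bounded, has mean zero, and has divergence-free columns by the cell problem. Solve $\Delta\Phi_{jk}=\mathcal B_{jk}$ on the torus and put $\sigma_{ljk}=\partial_l\Phi_{jk}-\partial_j\Phi_{lk}$. Then $\sigma$ is bounded, skew-symmetric in $l,j$, and $\sum_l\partial_l\sigma_{ljk}=\mathcal B_{jk}$. Choose a cut-off $\vartheta$ with $|\nabla\vartheta|\le C/\eps$ that vanishes within distance $\sqrt n\,\eps$ of $\partial\Omega$ and equals $1$ outside the strip $\Sigma'$ of width $2\sqrt n\,\eps$. Split $F=\vartheta F+(1-\vartheta)F$ in \eqref{Rc}. By skew-symmetry, the first part contributes
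\[
\int_\Omega\mathcal B(x/\eps)\vartheta F\cdot\nabla\tilde v=-\eps\sum_{l,j,k}\int_\Omega\sigma_{ljk}(x/\eps)\,\partial_l(\vartheta F_k)\,\partial_j\tilde v .
\]
Hence the left-hand side of \eqref{Rc} is at most
\[
C\eps\|\nabla F\|_{L^2(\Omega)}\|\nabla\tilde v\|_{L^2(\Omega)}+C\|F\|_{L^2(\Sigma')}\|\nabla\tilde v\|_{L^2(\Sigma')}.
\]
By Lemma~\ref{ext}, $\|\nabla\tilde v\|_{L^2(\Sigma')}\le C\sqrt\eps\,[v]$, and \eqref{Rc} follows. It implies \eqref{Rd}, because $|\nabla u^\eps-M^\eps\nabla u|\le C\eps|\nabla^2u|$.
\end{proof}

\begin{lemma}\label{neu}
(a) Let $f\in L^2(\Oe)$ have mean zero, and extend it by zero. Let $\zeta_0$ be the solution with mean zero of $-\theta\nabla\cdot A_0\nabla\zeta_0=f$ in $\Omega$, $A_0\nabla\zeta_0\cdot\nu=0$ on $\partial\Omega$. Then $\nabla Nf=M^\eps\nabla\zeta_0+\mathbf r$, and
\[
\|\zeta_0\|_{H^2(\Omega)}+\eps^{-1/2}\|\mathbf r\|+[Nf]\le C\|f\| .
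\]
(b) Let $\chi\in V$ satisfy $|\int\nabla\chi\cdot\nabla v|\le L\eps[v]$ for all $v\in V$. Then
\[
\eps^{-1}\|\chi\|+\eps^{-1/2}\|\nabla\chi\|+[\chi]\le CL .
\]
\end{lemma}
\begin{proof}
(a) The $H^2$-bound is elliptic regularity. Since $\theta\int_\Omega A_0\nabla\zeta_0\cdot\nabla\tilde v=\int\nabla Nf\cdot\nabla v$, estimate \eqref{Rd} gives
\[
\Big|\int\nabla(Nf-\zeta_0^\eps)\cdot\nabla v\Big|\le C\sqrt\eps\,\|f\|\|\nabla v\| .
\]
Taking $v=Nf-\zeta_0^\eps$ bounds $\mathbf r$. The bound on $[Nf]$ follows from $\|\nabla\zeta_0\|_{L^2(\Sigma_\eps)}\le C\sqrt\eps\|f\|$.

(b) The choice $v=\chi$ bounds $\|\nabla\chi\|$, and hence $[\chi]$. The choice $v=N\chi$ gives $\|\chi\|^2\le L\eps[N\chi]\le CL\eps\|\chi\|$, by (a).
\end{proof}

The last lemma needs neither positivity of the initial values nor their compatibility with the boundary condition. All its norms are over $\Omega$.

\begin{lemma}\label{reg}
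Let $(c_0,\psi_0)$ be a bounded solution of $\Pb(0,\eta_0,\gamma_0)$ on $[0,T]$ with $c_{i,0}\le K$. Then $c_{i,0}$ and $h_0(c_{i,0})$ are bounded in $H^1L^2\cap L^\infty H^1\cap L^2H^2$, and $\psi_0$ is bounded in $L^\infty H^2\cap L^\infty W^{1,\infty}$. The bounds depend only on $K$, $T$ and the data.
\end{lemma}
\begin{proof}
The bounds for $\psi_0$ follow from elliptic regularity. Drop the index $i$ and write $A=A_0$. Extend $h_0^{-1}$ from $[0,h_0(K)]$ to a function $B\in C^1(\R)$ with $\mu\le B'\le1$. Then $u=h_0(c_0)$ solves
\[
\langle\partial_tB(u),v\rangle+D\int A\big(\nabla u+\gamma_0zB(u)\nabla\psi_0\big)\cdot\nabla v=0,\qquad u(0)=h_0(c^0).
\]
With $\psi_0$ given, this scalar problem has at most one solution in the energy class, by the argument for \eqref{uniq}. It therefore suffices to estimate its Galerkin approximations $u_m$, built from Neumann eigenfunctions.

Test with $\partial_tu_m$ and integrate the drift term by parts in space. Put $g=\gamma_0z\xi_2/\theta$ and $\hat B(r)=\int_0^rB$. Since $\nabla\psi_0$ and $\nabla\cdot A\nabla\psi_0$ are bounded,
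\[
\mu\|\partial_tu_m\|^2+D\frac d{dt}\Big(\frac12\int|\nabla u_m|_A^2+\int_{\partial\Omega}g\hat B(u_m)\Big)\le C\|u_m\|_{H^1}\|\partial_tu_m\| .
\]
By the trace inequality, the bracket becomes coercive on $H^1$ after we add a large multiple of $\|u_m\|^2$. Gronwall's inequality then bounds $u_m$ in $H^1L^2\cap L^\infty H^1$. Passing to the limit, we obtain the same bound for $u$ and for $c_0=B(u)$. Now $\nabla\cdot A\nabla u\in L^2L^2$ and $A\nabla u\cdot\nu=-gB(u)\in L^2(0,T;H^{1/2}(\partial\Omega))$. Elliptic regularity bounds $u$ in $L^2H^2$.

To transfer this last bound to $c_0$, we use the integration by parts behind the square-root inequality of Lions and Villani \cite{LV}. For $0<\tau\le1$,
\[
I_\tau:=\int\frac{|\nabla u|_A^4}{(u+\tau)^2}=\int\frac{\nabla\cdot(|\nabla u|_A^2A\nabla u)}{u+\tau}-\int_{\partial\Omega}\frac{|\nabla u|_A^2\,A\nabla u\cdot\nu}{u+\tau}.
\]
As $|A\nabla u\cdot\nu|\le Cu$ on $\partial\Omega$, we get $I_\tau\le C\|u\|_{H^2}I_\tau^{1/2}+C\|u\|_{H^2}^2$. Thus $I_\tau\le C\|u\|_{H^2}^2$. Since $|(h_0^{-1})''(r)|\le C/r$ for bounded $r>0$, the functions $h_0^{-1}(u+\tau)$ are bounded in $L^2H^2$. Letting $\tau\to0$ finishes the proof.
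\end{proof}

\end{document}
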